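\documentclass[10pt,a4paper]{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[utf8]{inputenc}
\usepackage{tikz}
\usepackage{parskip}
\usepackage{hyperref}

\def\R{\mathbb{R}}
\newcommand{\glb}{\operatorname{global}}
\newcommand{\pa}{\operatorname{Pa}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{que}{Question}

\title{A short proof that not all Bayesian networks are toric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof, without computer algebra, of Nicklasson's theorem that a certain Bayesian network on four binary variables is not toric under any linear change of variables. The proof applies to variables with any number of states. We also give direct proofs of her three theorems on networks whose non-sinks induce a perfect graph, including the conjecture of Garcia, Stillman, and Sturmfels for this class.
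\end{abstract}

\section{Introduction}

A finite \emph{Bayesian network} is a directed acyclic graph (DAG) $G$ whose vertices are random variables with finitely many states. The homogeneous polynomial relations among the joint probabilities generate a prime ideal $P_G$, and the network is called \emph{toric} if $P_G$ is generated by binomials after a linear change of variables. G\"orgen, Maraj, and Nicklasson \cite{GMN} conjectured that every Bayesian network is toric. Nicklasson \cite[Theorem 3.6]{N} disproved this with a network on four binary variables, and our main purpose is to give a simple proof of her theorem.

Section 2 contains the definitions and some linear algebra of quadrics. Further background can be found in \cite{GSS} and \cite{Lauritzen}.

The main result is Theorem \ref{thm:non-toric} in Section 3. The proof in \cite{N} finds generators of $P_G$ by combining a primality test in Macaulay2 with \cite[Theorem 8]{GSS}. A second computation, a primary decomposition of the radical of the ideal of $5\times5$ minors of a $16\times16$ matrix, finds the quadrics of rank at most four in $P_G$. Later approaches to non-toricity are algorithms based on the Lie algebra of linear symmetries of the variety \cite{MP,KV,BDGMM}. We are not aware of an earlier proof by hand for this network.

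From \cite{N}, where the technique is credited to Conca, we keep the idea of bounding the ranks of binomials and then finding a variable shared by two of them. What is new is that no generating set of $P_G$ is needed, and that each computation is replaced by setting some coordinates to zero, see Lemmas \ref{lem:quadrics} and \ref{lem:rank}. As a result the variables no longer have to be binary.

The other three theorems of \cite{N} concern networks whose non-sinks induce a perfect graph. Their ideals are toric (Theorem \ref{thm:toric}), their quadrics generate the global Markov ideal as conjectured in \cite{GSS} (Theorem \ref{thm:global}), and they are not quadratic if $G$ has a long induced cycle (Theorem \ref{thm:cycle}). We prove the first without staged trees. In Section 4 we derive the other two from one lemma, which replaces the inductions on trails in \cite{N}. None of this is used in the proof of Theorem \ref{thm:non-toric}.

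In Section 5 we return to two questions from \cite{N}.

\section{Preliminaries}

\subsection{Bayesian networks}
Let $G$ be a DAG on $1,\ldots,n$, numbered so that $i<j$ for every edge $i\to j$. Vertex $i$ has states $1,\ldots,\kappa_i$, where $\kappa_i\ge2$. Its set of parents is $\pa(i)$, and its \emph{family} is $F_i=\{i\}\cup\pa(i)$. A \emph{sink} is a vertex without children.

The ring $\R[\boldsymbol{x}]$ has a variable $x_u$ for each vector of states $u=(u_1,\ldots,u_n)$. An index $+$ stands for summation over that position, and $u_F$ is the restriction of $u$ to a set $F$. Let $\mathcal{C}_G$ be the cone of all points
\[
x_u=c\prod_{i=1}^n\theta_i(u_i\mid u_{\pa(i)}),
\]
where $c>0$ and the $\theta_i$ are positive conditional probabilities. Then $P_G$ is the vanishing ideal of $\mathcal{C}_G$. This is the ideal studied in \cite{N}, with $c$ in place of the $n$-th power of the homogenizing variable.

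\subsection{Conditional independence}
Let $A,B,C$ be disjoint sets of vertices. A \emph{trail} is a path in the underlying undirected graph, and an interior vertex $j$ is a \emph{collider} if the trail passes it as $\to j\leftarrow$. An interior vertex \emph{blocks} the trail if it is a non-collider in $C$, or a collider which is outside $C$ and has no descendant in $C$. The set $C$ \emph{separates} $A$ and $B$ if all trails from $A$ to $B$ are blocked.

The \emph{global Markov ideal} $I_{\glb(G)}$ is generated by the quadrics
\begin{equation}\label{eq:ci}
x_{abc}x_{a'b'c}-x_{ab'c}x_{a'bc}
\end{equation}
for which $C$ separates $A$ and $B$. Here $a,a'$ are states of $A$, $b,b'$ are states of $B$, $c$ is a state of $C$, and all other positions hold $+$. It is standard that $I_{\glb(G)}\subseteq P_G$, see \cite[Section 3]{GSS}.

\subsection{Quadrics}
The \emph{rank} of a quadratic form is the dimension of the span of its partial derivatives. It does not depend on the coordinates, and cannot increase under restriction to a subspace. The rank of a sum of quadrics in disjoint sets of variables is the sum of their ranks. A \emph{binomial} is a polynomial with at most two terms, so a quadratic binomial has rank at most four. Below, \emph{minor} always means $2\times2$ minor.

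\begin{lem}\label{lem:minors}
Let $M_1,\ldots,M_r$ be matrices whose entries, taken together, are linearly independent linear forms.
\begin{enumerate}
\item A quadric that vanishes wherever all $M_s$ have rank at most one is a linear combination of their minors.
\item A nonzero linear combination of the minors of $M_1$ has rank at least four.
\end{enumerate}
\end{lem}
\begin{proof}
Extend the entries to a system of coordinates. For 1, substitute $\alpha_{sa}\beta_{sb}$ for the entry $(a,b)$ of $M_s$. Two distinct quadratic monomials then become equal only if they are the two terms of a minor. For 2, choose a minor with nonzero coefficient and set all entries outside it to zero. What remains is a nonzero multiple of a generic $2\times2$ determinant.
\end{proof}

\section{Toric and non-toric networks}

\subsection{A toric class}
A DAG is \emph{perfect} if the parents of each vertex are pairwise adjacent. Thus the non-sinks of $G$ induce a perfect DAG precisely when the family of every non-sink is a clique.

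We use the coordinates of \cite[Remark 3.4]{N}. Let $U$ be the set of vectors $u$ with $u_i\in\{1,\ldots,\kappa_i-1,+\}$ at sinks and $u_i\in\{1,\ldots,\kappa_i\}$ at non-sinks. The $x_u$ with $u\in U$ form a basis of the linear forms. Define a monomial map by
\[
\varphi(x_u)=\tau\prod_{i\,:\,u_i\ne+}\psi_i(u_{F_i}),\qquad u\in U,
\]
where $\tau$ and all the $\psi_i(u_{F_i})$ are independent indeterminates. The proof below is the classical normalization argument for perfect DAGs, compare \cite[Proposition 3.28]{Lauritzen}.

\begin{thm}[{\cite[Theorem 3.3]{N}}]\label{thm:toric}
If the non-sinks of $G$ induce a perfect DAG, then $P_G=\ker\varphi$. In particular $G$ is toric.
\end{thm}
\begin{proof}
Summing over the states of a sink removes its factor $\theta_i$. Hence $\varphi$ parameterizes $\mathcal{C}_G$ when $\tau=c$ and $\psi_i=\theta_i$, and $\ker\varphi\subseteq P_G$.

Conversely, give the indeterminates any positive values, with $\psi_i<1/\kappa_i$ at sinks. At a sink, $\psi_i$ extends to a conditional probability. Now visit the non-sinks $i$ in decreasing order. The sum $Z=\sum_{u_i}\psi_i(u_{F_i})$ depends only on $u_{\pa(i)}$, and $\pa(i)\subseteq F_m$ for the largest parent $m$ of $i$. So we may divide $\psi_i$ by $Z$ and multiply $\psi_m$ by $Z$, or multiply $\tau$ by $Z$ if $i$ has no parent. This changes no $\varphi(x_u)$, and in the end every $\psi_i$ is a conditional probability. Thus an open set of parameters is mapped into $\mathcal{C}_G$, and $P_G\subseteq\ker\varphi$.
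\end{proof}

\subsection{A non-toric network}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[every node/.style={circle,draw,inner sep=2pt},>=stealth]
\node (a) at (0,1.2) {1};
\node (b) at (1.8,1.2) {2};
\node (c) at (0,0) {3};
\node (d) at (1.8,0) {4};
\draw[->] (a)--(c);
\draw[->] (b)--(c);
\draw[->] (b)--(d);
\draw[->] (c)--(d);
\end{tikzpicture}
\caption{The network of Theorem \ref{thm:non-toric}}
\label{fig:dag}
\end{figure}

For the rest of this section $G$ is the DAG in Figure \ref{fig:dag}, with edges $1\to3$, $2\to3$, $2\to4$ and $3\to4$. The binary case of the following theorem is \cite[Theorem 3.6]{N}.

\begin{thm}\label{thm:non-toric}
For any $\kappa_1,\ldots,\kappa_4\ge2$, no linear change of variables makes $P_G$ a binomial ideal.
\end{thm}

Consider the matrices
\[
M_0=(x_{ij++})_{i,j}\qquad\text{and}\qquad M_{jk}=(x_{ijk\ell})_{i,\ell}.
\]
We call the $M_{jk}$ \emph{blocks}. Each variable lies in exactly one block. For an index $s$, equal to $0$ or to a pair $jk$, let $L_s$ be the span of the entries of $M_s$ and $Q_s$ the span of its minors.

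\begin{lem}\label{lem:quadrics}
The space of quadrics in $P_G$ is $Q_0+\sum_{j,k}Q_{jk}$.
\end{lem}
\begin{proof}
Write $p\cdot t$ for the point $x_{ijk\ell}=p_{ijk}t_{jk\ell}$, where $p$ and $t$ are real arrays with $\sum_\ell t_{jk\ell}=1$. These points are Zariski dense in the locus where all blocks have rank at most one, and $M_0(p\cdot t)=(p_{ij+})$. The cone $\mathcal{C}_G$ consists of those for which $p$ and $t$ are positive and $(p_{ij+})$ has rank one. So all the minors lie in $P_G$.

Let $g\in P_G$ be a quadric. By Zariski density of the positive points, $g(p\cdot t)=0$ whenever $(p_{ij+})$ has rank at most one. For each $t$, Lemma \ref{lem:minors} therefore gives a linear combination $h_t$ of minors such that
\[
g(p\cdot t)=h_t\big((p_{ij+})\big)\qquad\text{for all }p.
\]
Every matrix equals $(p_{ij+})$ for some $p$ supported on $k=1$, so $h_t$ depends only on the entries $t_{j1\ell}$. Taking $p$ supported on $k=2$ instead, we see that it depends only on the entries $t_{j2\ell}$. Hence $h_t=h$ does not depend on $t$. Now $g-h(M_0)$ vanishes at all points $p\cdot t$, and it lies in $\sum Q_{jk}$ by Lemma \ref{lem:minors}.
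\end{proof}

\begin{lem}\label{lem:rank}
We have $L_0\cap L_{jk}=0$ for all $j,k$. Moreover, if $g=\sum_s g_s$ with $g_s\in Q_s$, and at least two of the $g_s$ are nonzero, then $g$ has rank at least eight.
\end{lem}
\begin{proof}
Let $E$ be the subspace on which all coordinates vanish except the $x_{i11\ell}$ and the $x_{ij21}$. On $E$, the entry $(i,j)$ of $M_0$ is $x_{ij21}$ plus a sum of entries of $M_{11}$. So the entries of $M_0$ and $M_{11}$ are together linearly independent on $E$. In particular $L_0\cap L_{11}=0$, and the other blocks follow by relabeling states.

If $g_0=0$, the nonzero $g_{jk}$ are in disjoint variables, and each has rank at least four by Lemma \ref{lem:minors}. If $g_0\ne0$, we may assume $g_{11}\ne0$. On $E$ every block other than $M_{11}$ has at most one nonzero column, so its minors vanish. Thus $g$ restricts to $g_0+g_{11}$, which has rank at least $4+4$ on $E$.
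\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:non-toric}]
Suppose $P_G$ is binomial in variables $y_1,\ldots,y_N$. Then its quadrics are spanned by binomials. By Lemmas \ref{lem:quadrics} and \ref{lem:rank} these quadrics form the direct sum of the $Q_s$, and each binomial, having rank at most four, lies in one summand. So every $Q_s$ is spanned by binomials.

A nonzero binomial in $Q_s$ has rank four by Lemma \ref{lem:minors}, so its partial derivatives span the same space as its four variables. The partial derivatives of all elements of $Q_s$ span $L_s$. Hence every $L_s$ is spanned by some of the $y$'s. As the $L_{jk}$ together span all linear forms, each $y_m$ lies in some $L_{jk}$. Choosing $y_m\in L_0$ contradicts $L_0\cap L_{jk}=0$.
\end{proof}

\begin{rmk}
The argument also excludes complex changes of variables, since the quadrics of $P_G\otimes\mathbb{C}$ are spanned by the same minors and the rank bounds hold over $\mathbb{C}$. It matters that we only use degree two. The DAG $G$ is number 10 in \cite[Table 1]{GSS}, and by \cite[Theorem 11]{GSS} the minors do not generate a prime ideal for all choices of the $\kappa_i$.
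\end{rmk}

\section{Quadratic relations}

Throughout this section the non-sinks of $G$ induce a perfect DAG, so that $P_G=\ker\varphi$. The next result is \cite[Conjecture 7]{GSS} for this class.

\begin{thm}[{\cite[Theorem 4.2]{N}}]\label{thm:global}
The quadrics of $P_G$ generate $I_{\glb(G)}$.
\end{thm}

We consider binomials $x_ux_{u'}-x_vx_{v'}$, with $+$ allowed only at sinks, and the condition
\begin{equation}\label{eq:match}
\{u_{F_i},u'_{F_i}\}=\{v_{F_i},v'_{F_i}\}\quad\text{as multisets.}
\end{equation}
The last step of the following lemma is a special case of the moralization criterion of \cite{LDLL}.

\begin{lem}\label{lem:swap}
Suppose that $u,u',v,v'$ all have their integer entries on the same set $W$, and that \eqref{eq:match} holds for all $i\in W$. Then the positions where $u$ and $u'$ differ can be divided into sets $A$ and $B$ such that no family $F_i$ with $i\in W$ meets both, and $x_ux_{u'}-x_vx_{v'}$ has the form \eqref{eq:ci} with $C=W\setminus(A\cup B)$. Moreover, $C$ separates $A$ and $B$.
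\end{lem}
\begin{proof}
We have $\{u_j,u_j'\}=\{v_j,v_j'\}$ for all $j$. If $u_j\ne u'_j$, put $j$ in $A$ when $v_j=u_j$, and in $B$ when $v_j=u'_j$. This gives the form \eqref{eq:ci}. For $i\in W$, either $v_{F_i}=u_{F_i}$ and $F_i$ misses $B$, or $v_{F_i}=u'_{F_i}$ and $F_i$ misses $A$.

Take a shortest unblocked trail from $A$ to $B$, if there is one. It has no interior vertex in $A\cup B$. It has none outside $W$ either, since such a vertex is a sink and would block it. So all interior vertices lie in $C$ and are colliders. Two colliders cannot be consecutive, so the trail is a single edge or has the form $\to j\leftarrow$ with $j\in C$. In both cases its endpoints lie in one family $F_i$ with $i\in W$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
It suffices to show that each binomial $x_ux_{u'}-x_vx_{v'}$ in $\ker\varphi$, with indices in $U$, lies in $I_{\glb(G)}$. Compare the factors $\psi_i$ in the images of the two terms. The symbol $+$ occurs equally often among $u_i,u'_i$ and among $v_i,v'_i$, and if it does not occur then \eqref{eq:match} holds. Suppose it occurs once, say $u_i=v_i=+$. Then $u'_{F_i}=v'_{F_i}$. Each parent $j$ of $i$ is a non-sink, so $\{u_j,u_j'\}=\{v_j,v_j'\}$ and hence $u_j=v_j$. Thus \eqref{eq:match} holds in this case too.

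As in \cite{N}, we remove such a position $i$ by expanding $x_u$ and $x_v$ as sums over the states of $i$ and pairing the terms with the same state. The sink $i$ lies in no family but its own, so the resulting $\kappa_i$ binomials still satisfy \eqref{eq:match} wherever the original one did. Repeating this, we obtain a sum of binomials to which Lemma \ref{lem:swap} applies.
\end{proof}

An \emph{induced cycle} of $G$ is an induced subgraph formed by two directed paths that meet only in their common start and end. The quartic used below is the familiar one from the model of no three-way interaction \cite{DS}. Quartics of this shape serve the same purpose in \cite{GMS} and \cite{N}.

\begin{thm}[{\cite[Theorem 4.4]{N}}]\label{thm:cycle}
If $G$ has an induced cycle of length more than three, then $P_G$ is not generated by quadrics.
\end{thm}
\begin{proof}
Let $s$ be the end of the cycle, $k$ and $\ell$ its parents on the cycle, and $R\ne\emptyset$ the rest of the cycle. Since $k$ and $\ell$ are not adjacent, $s$ is a sink. Let $W$ consist of $s$ and all non-sinks. For $a,b,c\in\{1,2\}$, let $w_{abc}=x_u$, where $u$ is $a$ at $k$, $b$ at $\ell$, $c$ on $R$, $1$ elsewhere on $W$, and $+$ outside $W$. The family $F_s$ misses $R$, and the family of a non-sink is a clique and so misses $k$ or $\ell$. Hence each factor of $\varphi(w_{abc})$ depends on at most two of $a,b,c$, and
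\begin{equation}\label{eq:quartic}
w_{111}w_{122}w_{212}w_{221}-w_{112}w_{121}w_{211}w_{222}\in P_G.
\end{equation}
If $P_G$ were quadratic, it would contain a nonzero binomial $x_ux_{u'}-x_vx_{v'}$, with indices in $U$, such that $x_ux_{u'}$ divides the first term of \eqref{eq:quartic}. Lemma \ref{lem:swap} applies, and $A$ and $B$ are nonempty because the binomial is nonzero. Their union is $\{k,\ell\}$, $\{k\}\cup R$ or $\{\ell\}\cup R$. The first of these sets lies in $F_s$, and the other two induce connected subgraphs. So some family $F_i$ with $i\in W$ meets both $A$ and $B$, a contradiction.
\end{proof}

\section{Open problems}

Questions 1 and 2 of \cite{N} ask whether the converses of Theorems \ref{thm:toric} and \ref{thm:cycle} hold. As stated, both have negative answers.

\begin{ex}
Add the edge $1\to4$ to the DAG in Figure \ref{fig:dag}. Then $\mathcal{C}_G$ consists of all positive points where $M_0$ has rank one, so $P_G$ is generated by the minors of $M_0$. This network is toric, although the parents of the non-sink $3$ are not adjacent.
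\end{ex}

\begin{ex}
Let $G$ have sources $1,2,3$ and sinks $4,5,6$, with parent sets $\{1,2\}$, $\{1,3\}$ and $\{2,3\}$. The non-sinks induce a perfect DAG, and there is no induced cycle in the directed sense above. With $w_{abc}=x_{abc111}$ the quartic \eqref{eq:quartic} lies in $P_G$, as no family contains all three sources. Any two factors of its first term differ at exactly two sources, and these lie in a common family. By Lemma \ref{lem:swap} no nonzero quadratic binomial of $P_G$ has their product as a term. Hence $P_G$ is not quadratic, and $P_G\ne I_{\glb(G)}$.
\end{ex}

This leaves the following problems.

\begin{que}
Which Bayesian networks are toric? Does the answer depend only on the DAG, and not on the numbers $\kappa_i\ge2$?
\end{que}

\begin{que}
Among the networks of Theorem \ref{thm:toric}, which ones have $P_G$ generated by quadrics?
\end{que}

\end{document}
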